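\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Om}{\langle\Omega\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}

\begin{document}

\title[Strichartz estimates with angular regularity]
{A Short Proof of the Strichartz Estimates with Angular Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sterbenz's $L^q(L^r)$ estimates for free waves whose
data have extra regularity in the angular variables. A wave of angular frequency
$N$ is estimated by the $TT^*$ argument inside the ball of radius $N^2$, and by
the Sobolev inequality on spheres outside it. The proof works in all dimensions
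$n\geqslant 2$ and removes the $\epsilon$ loss of angular derivatives in the
original statement.
\end{abstract}

\maketitle

\section{Introduction: Classical Strichartz estimates, Knapp examples,
and the radius $N^2$}

This paper concerns the space--time integrability of free waves whose initial
data are smooth with respect to rotations. Sterbenz \cite{S} showed that such
waves obey $L^q(L^r)$ estimates well outside the classical range, and he found
the number of angular derivatives required, up to an arbitrarily small loss. We
give a short proof of his theorem, which also removes that loss.

Several proofs are known. The original one rests on a wave packet decomposition
of the Hankel transform. In the appendix to \cite{S}, Rodnianski replaced this by
a Morawetz estimate and the Sobolev inequality on spheres. Fang and Wang
\cite{FW} extended the theorem to all $n\geqslant2$. Jiang, Wang and Yu
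\cite{JWY} combined Rodnianski's argument with weighted estimates derived from
the trace lemma, and Cho and Lee \cite{CL} gave a proof from $L^2$ bounds for
Bessel functions. These arguments all have two stages. They first prove an
estimate close to the outer edge of the range of exponents, and then interpolate
it with the classical estimates. The edge itself is not available, and this is
the source of the loss.

Here we work directly with the given pair $(q,r)$. The only space--time estimate
we need is a bound on balls, which follows from the dispersive inequality and
Young's inequality. It is used twice: once in place of the classical estimates,
and once in place of the Morawetz estimate. There is no interpolation between
space--time estimates, no Littlewood--Paley theory on the sphere, and no use of
Bessel functions.

We first recall the classical result. Let $U(t)=e^{it\sqrt{-\Delta}}$ on $\R^n$,
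and say that $f\in L^2$ has \emph{unit frequency} if $\widehat f$ is supported in
$\{\frac12\leqslant|\xi|\leqslant2\}$. To a pair $(q,r)$ we attach the numbers
\begin{equation}\label{exponents}
  \beta=(n-1)\Big(\frac12-\frac1r\Big),\qquad
  s=\frac2q-\beta,\qquad
  \gamma=\frac n2-\frac nr-\frac1q .
\end{equation}

\begin{thm}[Classical Strichartz estimates \cite{Str,GV,KT}]\label{classical}
Let $n\geqslant2$ and $2\leqslant q,r<\infty$, and suppose that $s\leqslant0$.
Then $\lp{U(t)f}{L^q(L^r)}\lesssim\lp{f}{L^2}$ for every unit frequency $f$.
\end{thm}

The obstruction for $s>0$ is the Knapp example. Let $\widehat f$ be a bump
function adapted to a radially directed block of size
$1\times N^{-1}\times\dots\times N^{-1}$ at unit distance from the origin. The
wave $U(t)f$ stays coherent for $|t|\ll N^2$, and
$\lp{U(t)f}{L^q(L^r)}\gtrsim N^{s}\lp{f}{L^2}$. Each rotation field
$\Omega_{ij}=x_i\partial_j-x_j\partial_i$ costs at most a factor $N$ on this
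datum. So at least $s$ angular derivatives are necessary; see
\cite[Section 1]{S}. We prove that this many suffice. Write
$\Om=(1-\sum_{i<j}\Omega_{ij}^2)^{1/2}$.

\begin{thm}[Strichartz estimates with sharp angular regularity]\label{main}
Let $n\geqslant2$ and $2\leqslant q,r<\infty$, and suppose that
$0\leqslant s<\beta$, that is,
\[
  \frac{n-1}{2}\Big(\frac12-\frac1r\Big)\ \leqslant\ \frac1q\ <\
  (n-1)\Big(\frac12-\frac1r\Big).
\]
Then every solution of $\Box u=0$ on $\R^{1+n}$ satisfies
\begin{equation}\label{main_est}
  \lp{u}{L^q(L^r)}\ \lesssim\ \lp{\Om^s u(0)}{\dot H^\gamma}
  +\lp{\Om^s\partial_tu(0)}{\dot H^{\gamma-1}} .
\end{equation}
\end{thm}

\begin{rem}
Sterbenz's theorem \cite[Theorem 1.5]{S} is \eqref{main_est} for $n\geqslant4$
and the same pairs $(q,r)$, with $(1+\epsilon)s$ in place of $s$. (The condition
$q\geqslant2$ is understood there, and a footnote shows it to be necessary.)
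Since $\Om\geqslant1$, it follows from Theorem \ref{main}. The question of
removing $\epsilon$ is raised in \cite[Remark 1.6]{S}. Cho, Guo and Lee
\cite{CGL} removed it for $q\geqslant r$. We know of no earlier proof for $q<r$,
a range which includes all the $L^2(L^r)$ estimates.
\end{rem}

\begin{rem}
When $s=0$ there are no angular derivatives, and \eqref{main_est} is just the
scale invariant form of Theorem \ref{classical}. We quote Theorem
\ref{classical} for that case, and make no other use of it.
\end{rem}

The proof for $0<s<\beta$ can be summarized in one line. If $f$ has unit
frequency and angular frequency $N$, then for $R\geqslant1$
\begin{equation}\label{summary}
  \lp{U(t)f}{L^q(L^r(|x|\sim R))}\ \lesssim\
  \min\big\{R^{s/2},\ N^\beta R^{(s-\beta)/2}\big\}\,\lp{f}{L^2}.
\end{equation}
The first bound grows with $R$ and the second decays. They meet at $R=N^2$, the
length of the Knapp tube, so the sum over dyadic $R$ is $O(N^s)$.

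The ingredients have well known sources. The first bound in \eqref{summary} is
the $TT^*$ argument of \cite{GV} with a cutoff in space. That such a cutoff
localizes time at the same scale is also used in \cite{CL}, where dyadic radii
are compared with the angular frequency as well. The second bound is
Rodnianski's idea of combining local energy decay with the Sobolev inequality on
spheres, here in the manner of Strauss's radial lemma \cite{Strauss}. The sum
over $R$ is the usual computation behind real interpolation. Our contribution is
to play these two bounds against each other at a fixed pair $(q,r)$.

Section 2 fixes notation. Section 3 recalls two facts about the sphere and
reduces Theorem \ref{main} to unit frequency. Section 4 proves the first bound in
\eqref{summary}. Section 5 proves the second and sums them, which finishes the
proof. Section 6, which is not needed for Theorem \ref{main}, treats the dual
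scale estimates of \cite{S} in the same way.

\section{Basic notation}

We write $A\lesssim B$ if $A\leqslant CB$, where $C$ depends only on $n$, $q$,
$r$ and the fixed cutoff functions below. For $E\subseteq\R^n$, the norm of
$L^q(L^r(E))$ is that of $L^q_t(\R;L^r_x(E))$, and $E$ is omitted when $E=\R^n$.
We put $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $m(D)$ is the Fourier
multiplier with symbol $m$. Unit frequency functions are smooth, and if $f$ has
unit frequency then so does $\partial_jf$, with
$\lp{\partial_jf}{L^2}\leqslant2\lp{f}{L^2}$.

Let $B_R=\{|x|<R\}$. Sums over $R$ run over $R=1,2,4,\dots$, and we partition
$\R^n$ into the sets
\[
  A_1=B_1,\qquad A_R=B_R\setminus B_{R/2}\quad(R\geqslant2).
\]
For $q,r\geqslant2$, the inclusion $\ell^2\subseteq\ell^r$ and the triangle
inequality in $L^{q/2}_t$ give
\begin{equation}\label{annuli_sum}
  \lp{u}{L^q(L^r)}^2\ \leqslant\ \sum_R\lp{u}{L^q(L^r(A_R))}^2 .
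\end{equation}

Fix a smooth radial $p$, supported in $\{\frac12\leqslant|\xi|\leqslant2\}$, with
$\sum_{k\in\mathbb Z}p(2^{-k}\xi)=1$ for $\xi\neq0$, and let $P_k=p(2^{-k}D)$.
The Littlewood--Paley theorem \cite[Chapter IV]{Stein} gives
$\lp{v}{L^r}^2\lesssim\sum_k\lp{P_kv}{L^r}^2$ for $v\in L^2$ and
$2\leqslant r<\infty$. Hence, for $q\geqslant2$ and $u(t)\in L^2$,
\begin{equation}\label{lp_sum}
  \lp{u}{L^q(L^r)}^2\ \lesssim\ \sum_k\lp{P_ku}{L^q(L^r)}^2 .
\end{equation}

\section{Two facts from analysis on the sphere}

Every $f\in L^2(\R^n)$ has an orthogonal expansion $f=\sum_{l\geqslant0}f_l$, in
which $f_l$ restricts to a spherical harmonic of degree $l$ on almost every
sphere centered at the origin. On $f_l$, the operator $\Om$ is multiplication by
\[
  \lambda_l=\big(1+l(l+n-2)\big)^{1/2}\ \geqslant\ 1 .
\]
Thus $\lp{\Om^af}{L^2}^2=\sum_l\lambda_l^{2a}\lp{f_l}{L^2}^2$.

The first fact is that the projection $f\mapsto f_l$ commutes with the Fourier
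transform \cite[Chapter IV, \S2]{SW}. It clearly commutes with dilations and with
multiplication by radial functions. Therefore both it and $\Om^a$ commute with
all radial Fourier multipliers, such as $U(t)$ and $P_k$. In particular, if $f$
has unit frequency then so does each $f_l$.

The second fact is the Sobolev embedding; see for example \cite{B}.

\begin{lem}[Sobolev inequality on the sphere]\label{sobolev}
Let $2\leqslant r<\infty$ and $\beta=(n-1)(\frac12-\frac1r)$. Then
$\lp{F}{L^r(\Sph)}\lesssim\lp{\Om^\beta F}{L^2(\Sph)}$.
\end{lem}

\subsection{Reduction of Theorem \ref{main} to unit frequency}

We shall prove the following.

\begin{prop}[Unit frequency estimate]\label{unit}
Let $2\leqslant q,r<\infty$ and $0<s<\beta$. Then for every unit frequency $f$,
\begin{equation}\label{unit_est}
  \lp{U(t)f}{L^q(L^r)}\ \lesssim\ \lp{\Om^sf}{L^2}.
\end{equation}
\end{prop}

For $s=0$, the estimate \eqref{unit_est} is Theorem \ref{classical}. To deduce
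Theorem \ref{main}, write $u=U(t)f^++U(-t)f^-$ with
$f^\pm=\frac12\big(u(0)\mp i|D|^{-1}\partial_tu(0)\big)$. By time reversal it is
enough to bound $U(t)f$ in terms of $\lp{\Om^sf}{\dot H^\gamma}$, and by density
we may assume $f\in L^2$. The function $(P_kf)(2^{-k}x)$ has unit frequency, so
\eqref{unit_est} rescales to
\[
  \lp{U(t)P_kf}{L^q(L^r)}\ \lesssim\ 2^{k\gamma}\lp{P_k\Om^sf}{L^2}.
\]
Squaring, summing over $k$ and using \eqref{lp_sum} gives \eqref{main_est}.

\section{Strichartz estimates on a ball}

When $s>0$, the time integral in the $TT^*$ argument diverges. Restricting to a
ball of radius $R$ cuts this integral off at $|t|\sim R$.

\begin{prop}[Estimate on a ball]\label{ball}
Let $2\leqslant q,r<\infty$ and $s>0$. Then for every $R\geqslant1$ and every
unit frequency $f$,
\begin{equation}\label{ball_est}
  \lp{U(t)f}{L^q(L^r(B_R))}\ \lesssim\ R^{s/2}\lp{f}{L^2}.
\end{equation}
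In particular, taking $r=2$, so that $\beta=0$ and $s=2/q$, we have
\begin{equation}\label{local_energy}
  \lp{U(t)f}{L^q(L^2(B_R))}\ \lesssim\ R^{1/q}\lp{f}{L^2},
  \qquad 2\leqslant q<\infty .
\end{equation}
\end{prop}

\begin{rem}
For $q=2$, \eqref{local_energy} is the familiar local energy estimate; compare
\cite{KSS} and the appendix to \cite{S}.
\end{rem}

\begin{proof}[Proof of Proposition \ref{ball}]
Fix a radial $\chi\in C_c^\infty(\R^n\setminus\{0\})$ with
$0\leqslant\chi\leqslant1$ and $\chi=1$ on $\{\frac12\leqslant|\xi|\leqslant2\}$.
The operator $U(t)\chi(D)^2$ is convolution with
\[
  K(t,z)=(2\pi)^{-n}\int e^{i(z\cdot\xi+t|\xi|)}\chi(\xi)^2\,d\xi ,
\]
and this kernel obeys the standard bounds
\begin{align}
  |K(t,z)|&\lesssim|t|^{-(n-1)/2} &&\text{for all } z, \label{disp}\\
  |K(t,z)|&\lesssim|t|^{-n-2} &&\text{for } |z|\leqslant|t|/2. \label{nonstat}
\end{align}
The first is the dispersive estimate \cite{GV}. The second follows by repeated
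integration by parts, because the gradient $z+t\xi/|\xi|$ of the phase has length
at least $|t|/2$, while its derivatives are $O(|t|)$.

Let $(Tf)(t)=\one_{B_R}U(t)\chi(D)f$. Then
\[
  (TT^*F)(t)=\int S(t-t')F(t')\,dt',\qquad
  S(t)=\one_{B_R}U(t)\chi(D)^2\one_{B_R}.
\]
We have $\lp{S(t)}{L^2\to L^2}\leqslant1$, so \eqref{disp} and the Riesz--Thorin
theorem give $\lp{S(t)}{L^{r'}\to L^r}\lesssim|t|^{-\beta}$. If
$|t|\geqslant4R$, then \eqref{nonstat} applies to $z=x-y$ for all $x,y\in B_R$,
and H\"older's inequality gives
\[
  \lp{S(t)}{L^{r'}\to L^r}\ \lesssim\ |B_R|^{2/r}|t|^{-n-2}\ \lesssim\ |t|^{-2}.
\]
The hypothesis $s>0$ says that $\beta q/2<1$. By Young's inequality
$L^{q/2}*L^{q'}\subseteq L^q$ in time, we conclude that
\[
  \lp{TT^*}{L^{q'}(L^{r'})\to L^q(L^r)}\ \lesssim\
  \Big(\int_0^{4R}t^{-\beta q/2}\,dt+\int_{4R}^\infty t^{-q}\,dt\Big)^{2/q}
  \ \lesssim\ R^{2/q-\beta}=R^s .
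\]
Hence $\lp{T}{L^2\to L^q(L^r)}\lesssim R^{s/2}$. Since $\chi(D)f=f$, this is
\eqref{ball_est}.
\end{proof}

\section{An estimate on annuli; summation over the radius}

On a large annulus, angular derivatives can be traded for decay in $R$.

\begin{prop}[Estimate on an annulus]\label{annulus}
Let $2\leqslant q,r<\infty$ and $R\geqslant2$. If $f$ has unit frequency and only
finitely many $f_l$ are nonzero, then
\begin{equation}\label{annulus_est}
  \lp{U(t)f}{L^q(L^r(A_R))}\ \lesssim\ R^{(s-\beta)/2}\lp{\Om^\beta f}{L^2}.
\end{equation}
\end{prop}

We first show how this gives Proposition \ref{unit}.

\begin{proof}[Proof of Proposition \ref{unit}]
For each $R$, split $f$ into the sum of the $f_l$ with $\lambda_l^2\geqslant R$
and the sum of those with $\lambda_l^2<R$. The second sum is finite, and it is
empty when $R=1$. Applying \eqref{ball_est} to the first part and
\eqref{annulus_est} to the second, we get
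\[
  \lp{U(t)f}{L^q(L^r(A_R))}^2\ \lesssim\
  R^s\sum_{\lambda_l^2\geqslant R}\lp{f_l}{L^2}^2
  \ +\ R^{s-\beta}\sum_{\lambda_l^2<R}\lambda_l^{2\beta}\lp{f_l}{L^2}^2 .
\]
Now use \eqref{annuli_sum} and exchange the order of summation:
\[
  \lp{U(t)f}{L^q(L^r)}^2\ \lesssim\ \sum_l\lp{f_l}{L^2}^2
  \Big(\sum_{R\leqslant\lambda_l^2}R^s
  +\lambda_l^{2\beta}\sum_{R>\lambda_l^2}R^{s-\beta}\Big)
  \ \lesssim\ \sum_l\lambda_l^{2s}\lp{f_l}{L^2}^2 .
\]
The last step sums two geometric series, using $s>0$ for the first and $s<\beta$
for the second. The right side is $\lp{\Om^sf}{L^2}^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{annulus}]
Let $g=\Om^\beta f$, which has unit frequency. Fix $t$, and put
\[
  w=U(t)g=\Om^\beta U(t)f,\qquad
  h(\rho)=\lp{w(\rho\,\cdot)}{L^2(\Sph)},\qquad I=[R/2,R].
\]
Since $w$ is smooth, $h$ is Lipschitz on $I$, and
$|h'(\rho)|\leqslant\lp{(\nabla w)(\rho\,\cdot)}{L^2(\Sph)}$ almost everywhere.
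Since $|I|\geqslant1$, we have
$\sup_Ih^2\leqslant\int_I(h^2+2h|h'|)$, and therefore
$\lp{h}{L^r(I)}\lesssim\lp{h}{L^2(I)}+\lp{h'}{L^2(I)}$. Polar coordinates and
Lemma \ref{sobolev} on each sphere now give
\begin{align*}
  \lp{U(t)f}{L^r(A_R)}\
  &\lesssim\ R^{\frac{n-1}r}\lp{h}{L^r(I)}\\
  &\lesssim\ R^{\frac{n-1}r}\big(\lp{h}{L^2(I)}+\lp{h'}{L^2(I)}\big)\\
  &\lesssim\ R^{-\beta}\big(\lp{U(t)g}{L^2(A_R)}
   +\lp{U(t)\nabla g}{L^2(A_R)}\big).
\end{align*}
Take the $L^q$ norm in $t$ and apply \eqref{local_energy} to $g$ and to each
$\partial_jg$. This bounds the left side of \eqref{annulus_est} by a multiple of
$R^{1/q-\beta}\lp{g}{L^2}$, and $\frac1q-\beta=\frac12(s-\beta)$.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Dual scale estimates for angularly regular data}

The bilinear estimates of \cite[Section 6]{S} are expressed through a norm with
two scales. Let $0<\mu\leqslant1$, let $\{Q_\alpha\}$ be a partition of $\R^n$
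into cubes of side comparable to $\mu^{-1}$, and put
\[
  \lp{v}{X}=\Big(\sum_\alpha\lp{v}{L^2(Q_\alpha)}^r\Big)^{1/r}.
\]
The next result contains \cite[Theorem 6.2]{S}, where the bound at angular
frequency $N$ is $\mu^{-\frac12-2\eta}N^{\frac12+\eta}$ with $\eta>0$.

\begin{thm}[Dual scale estimate without loss]
Let $n\geqslant3$ and $\frac{2(n-1)}{n-2}<r<\infty$. Then for every unit
frequency $f$,
\[
  \lp{U(t)f}{L^2(X)}\ \lesssim\ \mu^{-1/2}\lp{\Om^{1/2}f}{L^2}.
\]
\end{thm}

\begin{proof}
Note that $\lp{v}{X}^2$ is the $\ell^{r/2}$ norm of the sequence
$\int_{Q_\alpha}|v|^2$. Hence
\begin{equation}\label{X_basic}
  \lp{v}{X}\leqslant\lp{v}{L^2},\qquad
  \lp{v}{X}^2\leqslant\sum_R\lp{\one_{A_R}v}{X}^2 .
\end{equation}
For fixed $\rho>0$, the sets $E_\alpha=\{\omega\in\Sph:\rho\omega\in Q_\alpha\}$
are disjoint. They have measure $O((\mu\rho)^{1-n})$, because $\rho E_\alpha$
lies in the boundary of the convex set $Q_\alpha\cap\overline{B_\rho}$, whose
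surface area is at most that of $Q_\alpha$. By H\"older's inequality on
$E_\alpha$ and Lemma \ref{sobolev},
\[
  \Big\Vert\int_{E_\alpha}|v(\rho\omega)|^2\,d\omega\Big\Vert_{\ell^{r/2}_\alpha}
  \lesssim(\mu\rho)^{-2\beta}\lp{v(\rho\,\cdot)}{L^r(\Sph)}^2
  \lesssim(\mu\rho)^{-2\beta}\lp{\Om^\beta v(\rho\,\cdot)}{L^2(\Sph)}^2 .
\]
Integrating against $\rho^{n-1}d\rho$ and using Minkowski's inequality, we find
that for $R\geqslant2$
\begin{equation}\label{X_annulus}
  \lp{\one_{A_R}v}{X}\ \lesssim\ (\mu R)^{-\beta}\lp{\Om^\beta v}{L^2(A_R)}.
\end{equation}

For each $R$, split $f$ according to whether $\lambda_l\geqslant\mu R$ or
$\lambda_l<\mu R$. The second part is empty when $R=1$. On $A_R$, apply the first
inequality of \eqref{X_basic} to the wave generated by the first part, and
\eqref{X_annulus} to the wave generated by the second. Then use
\eqref{local_energy} with $q=2$ for both, and sum over $R$ by \eqref{X_basic}:
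\[
  \lp{U(t)f}{L^2(X)}^2\ \lesssim\ \sum_l\lp{f_l}{L^2}^2
  \Big(\sum_{R\leqslant\lambda_l/\mu}R
  +\Big(\frac{\lambda_l}{\mu}\Big)^{2\beta}
   \sum_{R>\lambda_l/\mu}R^{1-2\beta}\Big).
\]
The hypothesis on $r$ says that $2\beta>1$, so the expression in parentheses is
$O(\lambda_l/\mu)$. This proves the theorem.
\end{proof}

\end{document}
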